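\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Sfrak}{\mathfrak S}
\newcommand{\Nfrak}{\mathfrak N}
\newcommand{\nfrak}{\mathfrak n}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Par}{Par}
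\DeclareMathOperator{\SPar}{SPar}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The parabolic Beilinson-Schechtman theorem]{An elementary proof of the parabolic Beilinson-Schechtman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H60; Secondary: 14D20, 32G34}

\begin{abstract}
We give a short proof of the formula of Biswas, Mukhopadhyay and Wentworth for the Atiyah algebra of the determinant of cohomology on moduli spaces of parabolic $G$-bundles. The theorem of Beilinson-Schechtman is not used; a computation with traces of finite matrices takes its place.
\end{abstract}

\maketitle

\section{Introduction}

The Atiyah algebra of a line bundle records how its local connections differ from one another. When the line bundle is the determinant of cohomology on a moduli space of bundles over a curve, one would like to read this information off the universal bundle. Such a description is a main ingredient in the algebraic constructions of the Hitchin connection in \cite{BBMP,BMW1}.

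Beilinson and Schechtman \cite{BS} obtained one by means of their trace complex, which is built from kernels with poles along the diagonal (see also Esnault-Tsai \cite{ET}). Ginzburg \cite{Gi} introduced a smaller complex, built from the dual of the Atiyah algebra of the universal bundle. The two are linked by the work of Bloch-Esnault \cite{BE}, Sun-Tsai \cite{ST} and Baier-Bolognesi-Martens-Pauly \cite{BBMP}. Biswas, Mukhopadhyay and Wentworth \cite{BMW} extended this chain of comparisons to parabolic $G$-bundles. The work of Ouaras \cite{Ou} on parabolic vector bundles also relies on the trace complex.

In dual form, these results relate connections on a bundle over the curve to connections on the determinant line. That relation appears in Faltings \cite{Fa}. It has been studied through loop algebras \cite{BZF}, Szeg\H{o} kernels \cite{BZB}, functorial properties of the determinant \cite[Appendix A]{Tr}, and the Quillen metric \cite{BH,Bi}. See also \cite{BM}, where it is established up to a nonzero constant.

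The purpose of this paper is to prove the main theorem of \cite{BMW} directly. We use the following notation. The group $G$ is simple, simply connected and complex, and $\kappa$ is the normalized Killing form on its Lie algebra $\gfrak$. A nontrivial representation $\phi:G\to\SL_r$ has a Dynkin index $m_\phi>0$, defined by $\tr(\phi_*a\,\phi_*b)=m_\phi\,\kappa(a,b)$. For a versal family $\Ccal\to S$ of pointed smooth projective curves, $M=M_G^{\bm\alpha,rs}\to S$ is the moduli space of regularly stable parabolic $G$-bundles with weights $\bm\alpha$. We write $\pi:X=\Ccal\times_SM\to M$ for the projection, $\Pcal$ for the locally defined universal bundle, and $\Lcal_\phi$ for the determinant of cohomology attached to $\phi$. On $X$ one has the parabolic Ginzburg complex ${}^{par}\Sfrak^\bullet(\Pcal)$ and the quasi-Lie algebra ${}^{spar}\widetilde{\At}_{X/M}(\Pcal)$, a twisted dual of the strongly parabolic Atiyah algebra. Definitions and normalizations are recalled in Section \ref{sec:par-def}.

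\begin{theorem}[{\cite[Theorem 1.1]{BMW}}]\label{thm:main}
There are natural isomorphisms of Atiyah algebras on $M$
$$
\frac1{m_\phi}\At_{M/S}(\Lcal_\phi)\,\simeq\,R^1\pi_*\bigl({}^{par}\Sfrak^{-1}(\Pcal)\bigr)\,\simeq\,R^1\pi_*\bigl({}^{spar}\widetilde{\At}_{X/M}(\Pcal)\bigr).
$$
These algebras are also isomorphic to $R^0\pi_*({}^{par}\Sfrak^\bullet(\Pcal))$.
\end{theorem}

The idea is as follows. Locally on the parameter space, a family of $\SL_r$-bundles is an extension of two bundles that do not vary. Such a presentation trivializes both Atiyah algebras, Lie brackets included, and so identifies them. It remains to see that different presentations give the same identification. This can be tested on operators with simple poles, where it comes down to the identity $\tr(AB)=\tr(BA)$ (Lemma \ref{lem:residue}). The argument applies to all families, stable or not, so the parabolic theorem follows by taking invariants under a finite group.

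Besides Serre vanishing and residues on curves, we need only the formal properties of the determinant functor \cite{KM}. The trace complex, the Bloch-Esnault complex and the comparisons between them do not appear, and neither do loop groups, the Quillen metric or the Grothendieck-Riemann-Roch theorem. The codimension estimates of \cite[\S 4.4]{BMW} also become unnecessary, together with their restrictions on the genus. We do not reprove the parts of \cite{BS} that go beyond Theorem \ref{thm:main}, namely varying determinants and derivatives in the directions of $S$.

Several ingredients are borrowed. The existence of the extensions is an argument of Serre (see \cite[Theorem 2]{At}), and their use is akin to the splitting principle in \cite{BE}. The link between traces and residues goes back to Tate \cite{Ta}, and twisting by a divisor \'etale over the base occurs in \cite{BS,ET}. The passage to a Galois cover is that of \cite{BMW}. Lemmas \ref{lem:dynkin} and \ref{lem:duality} correspond to Propositions 2.13 and 4.11 of that paper, and are proved again here.

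\section{Atiyah algebras and the Ginzburg complex}\label{sec:ginzburg}

\subsection{Basic definitions}

Schemes are of finite type over $\mathbb C$. In Sections \ref{sec:ginzburg} and \ref{sec:det}, $\Ccal\to S$ is any smooth projective family of connected curves, $T\to S$ is any smooth morphism, and $\pi:X=\Ccal\times_ST\to T$ is the projection. A vector field $v\in\Tcal_{T/S}$ acts on $\Ocal_X$, and on every bundle pulled back from $\Ccal$, by differentiation along $T$.

\subsubsection{Atiyah algebras}
An \emph{Atiyah algebra} on $T/S$ is a Lie algebroid $\Acal$ with an exact sequence
$$0\lra\Ocal_T\lra\Acal\lra\Tcal_{T/S}\lra0$$
in which $1\in\Ocal_T$ is central. The basic example is the sheaf $\At_{T/S}(\Lcal)$ of relative first order operators on a line bundle. For a number $m\neq0$, the algebra $\frac1m\Acal$ is the same Lie algebroid with $\Ocal_T$ embedded by $f\mapsto mf$. Thus $\frac1m\At_{T/S}(\Lcal^{\otimes m})=\At_{T/S}(\Lcal)$.

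A \emph{flat splitting} of $\Acal$ is an $\Ocal_T$-linear section $\sigma:\Tcal_{T/S}\to\Acal$ that preserves brackets. If $\sigma$ and $\tau$ are flat splittings of $\Acal$ and $\Acal'$, then
\begin{equation}\label{eqn:match}
f+\sigma(v)\longmapsto f+\tau(v)
\end{equation}
is an isomorphism of Atiyah algebras $\Acal\to\Acal'$.

\subsubsection{Residues}
By a \emph{split divisor} we mean the pullback to $X$ of a nonempty sum of disjoint sections of $\Ccal\to S$. Disjoint split divisors $Y$ and $Z$ of arbitrarily large degrees exist \'etale locally on $S$. All our constructions commute with \'etale base change, so in local questions we may assume that such divisors are given and that $T$ is affine. Then
$$U_0=X\setminus Z,\qquad U_1=X\setminus Y,\qquad U_{01}=U_0\cap U_1$$
are affine. The trace isomorphism $R^1\pi_*\Omega_{X/T}\simeq\Ocal_T$ sends the class of $\omega\in\Omega_{X/T}(U_{01})$ to the sum $\Res_Z\omega$ of its residues along $Z$. Exact forms have no residues, so also $R^2\pi_*\Omega^\bullet_{X/T}\simeq\Ocal_T$.

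\subsection{Principal bundles}

\subsubsection{The Ginzburg complex}
Let $P$ be a $G$-bundle on $X$. Dualizing its relative Atiyah sequence gives
\begin{equation}\label{eqn:dual}
0\lra\Omega_{X/T}\lra\At_{X/T}(P)^\vee\xrightarrow{\ \beta\mapsto\bar\beta\ }\ad(P)\lra0,
\end{equation}
where $\bar\beta$ is defined by $\beta|_{\ad(P)}=\kappa(\bar\beta,\,\cdot\,)$. The \emph{Ginzburg complex} $\Sfrak^\bullet(P)$ (\cite{Gi}, \cite[\S 3.4]{BMW}) has terms
$$
\Sfrak^{-2}=\Ocal_X,\qquad \Sfrak^{-1}=\At_{X/T}(P)^\vee,\qquad \Sfrak^0\subset\At_{X/S}(P),
$$
where $\Sfrak^0$ consists of the sections whose symbol lies in $\pi^{-1}\Tcal_{T/S}$. The differentials are $f\mapsto df$ and $\beta\mapsto\bar\beta$. It is a sheaf of differential graded Lie algebras (dglas): $\Sfrak^0$ acts on each term by Lie derivative, and $\{\beta,\gamma\}=\kappa(\bar\beta,\bar\gamma)$ for $\beta,\gamma\in\Sfrak^{-1}$.

The quotient of $\Sfrak^\bullet(P)$ by the subcomplex $\Omega^\bullet_{X/T}[2]$ is the resolution $\ad(P)\to\Sfrak^0$ of $\pi^{-1}\Tcal_{T/S}$. Hence
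$$\Acal(P):=R^0\pi_*\Sfrak^\bullet(P)$$
is a Lie algebroid extension of $\Tcal_{T/S}$ by $\Ocal_T$. The class $1$ is pulled back from $\Ccal$ and is therefore central. So $\Acal(P)$ is an Atiyah algebra.

The terms of negative degree are coherent, so the affine cover $U_0,U_1$ computes $\Acal(P)$. A section is the class $[\xi_0,\xi_1,\beta]$ of a triple with
$$\xi_i\in\Sfrak^0(U_i),\qquad\beta\in\Sfrak^{-1}(U_{01}),\qquad\bar\beta=\xi_0-\xi_1,$$
modulo the coboundaries
\begin{equation}\label{eqn:coboundary}
(\bar\gamma_0,\ \bar\gamma_1,\ \gamma_0-\gamma_1+df),\qquad\gamma_i\in\Sfrak^{-1}(U_i),\quad f\in\Ocal_X(U_{01}).
\end{equation}
Its symbol is the common symbol of the $\xi_i$, and $[0,0,\omega]=\Res_Z\omega$.

\subsubsection{Associated bundles}
Let $E$ be a vector bundle of rank $r\geq2$ on $X$ with trivialized determinant. We write $\At_{X/T}(E)$, $\Sfrak^\bullet(E)$ and $\Acal(E)$ for the objects attached to its $\SL_r$-bundle of frames, with $\kappa(a,b)=\tr(ab)$. Sections of $\At_{X/T}(E)$ and $\Sfrak^0(E)$ are then first order operators on $E$ that kill the trivialization of $\det E$.

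Composing $\beta\in\Sfrak^{-1}(E)$ with the trace-free part of a local connection $\nabla:E\to E\otimes\Omega_{X/T}$ gives a form $\beta(\nabla)\in\Omega_{X/T}$. By the definition of $\bar\beta$,
\begin{equation}\label{eqn:affine}
\beta(\nabla')-\beta(\nabla)=\tr\bigl(\bar\beta\circ(\nabla'-\nabla)\bigr).
\end{equation}

\begin{lemma}\label{lem:dynkin}
If $E=P\times_\phi\mathbb C^r$, there is a natural isomorphism $\Acal(P)\simeq\frac1{m_\phi}\Acal(E)$.
\end{lemma}

\begin{proof}
The orthogonal complement of $\phi_*\gfrak$ in $\mathfrak{sl}_r$ is a $G$-module. Let $\mfrak$ be the associated bundle. Then $\At_{X/T}(E)=\At_{X/T}(P)\oplus\mfrak$, and $\Sfrak^0(P)$ preserves both summands. Define $\Sfrak^\bullet(P)\to\Sfrak^\bullet(E)$ to be the inclusion in degree $0$, $m_\phi$ times extension by zero on $\mfrak$ in degree $-1$, and multiplication by $m_\phi$ in degree $-2$. Since $\tr(\phi_*a\,\phi_*b)=m_\phi\kappa(a,b)$, this is a morphism of dglas. The induced map $\Acal(P)\to\Acal(E)$ is multiplication by $m_\phi$ on $\Ocal_T$ and the identity on $\Tcal_{T/S}$.
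\end{proof}

\section{Determinant of cohomology and constant hyperplanes}\label{sec:det}

Throughout this section $E$ is as above, and $\Lcal=(\det R\pi_*E)^{-1}$. We use the following properties of $\det R\pi_*$ on coherent sheaves flat over $T$ \cite{KM}. It commutes with base change, and it equals $\det\pi_*$ when $R^1\pi_*$ vanishes. It is multiplicative in short exact sequences, compatibly with exact $3\times3$ diagrams. The signs in this compatibility have no effect on connections.

\subsection{Definitions}

\begin{definition}
A \emph{constant hyperplane} is a subbundle $F\subset E$ of rank $r-1$, together with an identification of $F$ with the pullback of a bundle on $\Ccal$. The quotient $Q=E/F=(\det F)^{-1}$ is then a pullback as well. We put $\nfrak_F=\Hom(Q,F)\subset\End_0(E)$.
\end{definition}

\begin{lemma}\label{lem:enough}
Locally on $T$ there are constant hyperplanes $F_1,\dots,F_k$ such that $\sum_j\nfrak_{F_j}=\End_0(E)$.
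\end{lemma}

\begin{proof}
Fix a closed point $t\in T$ and a relatively ample bundle $\Ocal(1)$ on $\Ccal$. Choose $n$ such that $E_t(n)$ is globally generated and $H^1(E_t(n))=0$. For $r-1$ sections of $E_t(n)$, linear dependence at a given point is a condition of codimension two. So $r-1$ general sections are independent everywhere on the curve $X_t$. They extend over a neighborhood of $t$, where they define a constant hyperplane $\Ocal(-n)^{\oplus(r-1)}\subset E$.

For $x\in X_t$, the fibers $F_x$ obtained in this way are dense among the hyperplanes of $E_x$. An endomorphism of $E_x$ orthogonal to $\Hom(E_x/F_x,F_x)$ preserves $F_x$, and an endomorphism preserving a dense set of hyperplanes is a scalar. Hence the $\nfrak_F$ span $\End_0(E)$ at every point of $X_t$. By quasi-compactness finitely many of them suffice, and by properness these span over a neighborhood of $t$.
\end{proof}

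\subsection{Two flat splittings}

Let $F$ be a constant hyperplane. It exhibits $\Lcal^{-1}=\det R\pi_*F\otimes\det R\pi_*Q$ as a pullback from $S$. Differentiation along $T$ therefore gives a flat splitting
$$\tau_F:\Tcal_{T/S}\lra\At_{T/S}(\Lcal).$$

Next, let $\Nfrak_F\subset\Sfrak^0(E)$ be the subalgebra of operators whose restriction to $F$ is the action of their own symbol $v$. Such an operator acts by $v$ on $Q$ too. Local splittings $E=F\oplus Q$ show that the sequence
$$0\lra\nfrak_F\lra\Nfrak_F\lra\pi^{-1}\Tcal_{T/S}\lra0$$
is exact.

A section $a$ of $\nfrak_F$ is orthogonal to all endomorphisms preserving $F$. By \eqref{eqn:affine}, it has a unique lift $\tilde a\in\Sfrak^{-1}(E)$ such that
\begin{equation}\label{eqn:lift}
\tilde a(\nabla)=0\quad\text{whenever $\nabla$ preserves $F$.}
\end{equation}
Equivalently, $\tilde a$ annihilates the stabilizer of $F$ in $\At_{X/T}(E)$. This stabilizer is normalized by $\Nfrak_F$, so $\{\xi,\tilde a\}=\widetilde{[\xi,a]}$ for $\xi\in\Nfrak_F$. Also $\{\tilde a,\tilde b\}=\tr(ab)=0$ for $a,b\in\nfrak_F$. Thus $a\mapsto\tilde a$ embeds the resolution $\nfrak_F\to\Nfrak_F$ of $\pi^{-1}\Tcal_{T/S}$ as a sub-dgla of $\Sfrak^\bullet(E)$. Applying $R^0\pi_*$ gives a flat splitting
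$$\sigma_F:\Tcal_{T/S}\lra\Acal(E).$$

\subsection{A residue formula}\label{sec:residue}

Let $T$ be affine, and let $Y$ and $Z$ be disjoint split divisors such that $R^1\pi_*F(Y)=R^1\pi_*Q(Y)=0$. After shrinking $T$, fix for each component $x$ of $Z$ a function $z$ that defines $x$ in a neighborhood of $x$.

Suppose that $\xi$ is a global section of $\Nfrak_F+\nfrak_F(Z)$ with symbol $v$. On the affine set $U_1$ we can write
\begin{equation}\label{eqn:polar}
\xi=\eta+a,\qquad\eta\in\Gamma(U_1,\Nfrak_F),\quad a\in\Gamma(U_1,\nfrak_F(Z)).
\end{equation}
By the definition of $\sigma_F$,
\begin{equation}\label{eqn:sigma}
\sigma_F(v)=[\xi,\eta,\tilde a].
\end{equation}

We now express $\tau_F(v)$ in the same terms. Put
$$V=\pi_*E(Y),\qquad W=\pi_*E(Y+Z),\qquad N=\pi_*\bigl(E(Z)|_Z\bigr).$$
Taking polar parts along $Z$ gives an exact sequence of vector bundles
\begin{equation}\label{eqn:VWN}
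0\lra V\lra W\xrightarrow{\ \pol\ }N\lra0.
\end{equation}
It is an extension of the analogous sequence for $Q$ by the one for $F$; we mark the terms of these by subscripts. Since $Y$ is pulled back from $\Ccal$, the operator $\xi$ maps $V$ to $W$.

We have $\det V=\Lcal^{-1}\otimes\bigotimes_y y^*\det(E(Y))$, where $y$ runs over the components of $Y$. The trivialization of $\det E$ makes the last factors pullbacks from $S$. So relative connections on $\Lcal^{-1}$ and on $\det V$ correspond, in a way that does not involve $F$. By the $3\times3$ property, the dual of $\tau_F$ corresponds to the connection $\tau_F^\vee$ on
$$\det V=\det V_F\otimes\det V_Q$$
given by the fact that $V_F$ and $V_Q$ are pullbacks from $S$.

If $\delta$ is a first order operator on $V$ with symbol $v$, we write $\tr\delta$ for the operator on $\det V$ induced by the Leibniz rule. It is additive in $\delta$, and it is the usual trace when $v=0$.

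Any splitting $h:N\to W$ of \eqref{eqn:VWN} determines two objects.
\begin{itemize}
\item The first is the retraction $\rho_h=\id-h\circ\pol:W\to V$.
\item The second is a relative connection $\nabla^h$ on $E$ near each component $x$ of $Z$. For a section $e$ of $x^*E$, let $e/z\in N$ be the corresponding polar part supported on $x$. Then $s_h(e)=z\,h(e/z)$ is a section of $E$ near $x$ that restricts to $e$. So $s_h:\pi^*x^*E\to E$ is an isomorphism near $x$, and we define $\nabla^h$ by $\nabla^hs_h(e)=0$.
\end{itemize}

\begin{lemma}\label{lem:residue}
For every splitting $h$,
\begin{equation}\label{eqn:tau}
\tau_F^\vee(v)=\tr(\rho_h\,\xi)-\Res_Z\tilde a(\nabla^h).
\end{equation}
\end{lemma}

\begin{proof}
We first show that the right hand side is independent of $h$. Any other splitting has the form $h'=h-u$ with $u:N\to V$, and then $\rho_{h'}=\rho_h+u\circ\pol$. Define endomorphisms of $x^*E$ by
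$$a_x=(za)|_x,\qquad u_x(e)=u(e/z)|_x,$$
and let $\ev:V\to\bigoplus_xx^*E$ be restriction to $Z$. Since $\eta$ is regular along $Z$, we have $\pol\circ\,\xi=a\circ\ev$ on $V$, where $a$ sends $e\in x^*E$ to $a_x(e)/z$. Therefore
$$
\tr(\rho_{h'}\xi)-\tr(\rho_h\xi)=\tr(u\circ a\circ\ev)=\tr(\ev\circ\,u\circ a)=\sum_x\tr(u_xa_x).
$$
On the other hand, $s_h(e)=s_{h'}(e)+z\,u(e/z)$. Applying $\nabla^{h'}$ and restricting to $x$ gives $(\nabla^{h'}-\nabla^h)|_x=u_x\,dz$. By \eqref{eqn:affine},
$$
\Res_Z\tilde a(\nabla^{h'})-\Res_Z\tilde a(\nabla^h)=\sum_x\tr(a_xu_x).
$$
The two changes cancel.

It is now enough to prove \eqref{eqn:tau} for one $h$. As $W_F\to N_F$ is surjective and $N_F$ is a direct summand of $N$, we may take $h(N_F)\subset W_F$. Then $s_h$ carries $\pi^*x^*F$ onto $F$. So $\nabla^h$ preserves $F$, and the residue term vanishes by \eqref{eqn:lift}. Moreover, $\rho_h$ induces retractions $W_F\to V_F$ and $W_Q\to V_Q$, while $\xi$ acts by $v$ on $F$ and on $Q$. Hence $\rho_h\xi$ preserves $V_F$ and acts by $v$ on both $V_F$ and $V_Q$. This says that $\tr(\rho_h\xi)=\tau_F^\vee(v)$.
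\end{proof}

\subsection{Comparing the splittings}

\begin{proposition}\label{prop:glue}
Let $F_1,\dots,F_k$ be constant hyperplanes with $\sum_j\nfrak_{F_j}=\End_0(E)$, and let $v_1,\dots,v_k\in\Tcal_{T/S}$ have sum zero. Then
$$\sum_j\sigma_{F_j}(v_j)=\sum_j\tau_{F_j}(v_j)\qquad\text{in }\Ocal_T.$$
\end{proposition}

\begin{proof}
The statement is \'etale local. Let $K$ be the kernel of $\bigoplus_j\nfrak_{F_j}\to\End_0(E)$. Choose $T$, $Y$ and $Z$ as in Section \ref{sec:residue}, with degrees so large that $R^1\pi_*$ vanishes on $K(Z)$ and on all $F_j(Y)$ and $(E/F_j)(Y)$.

Consider tuples of sections $\xi_j$ of $\Nfrak_{F_j}+\nfrak_{F_j}(Z)$, with symbols $v_j$, such that
$$\textstyle\sum_j\xi_j=0.$$
They exist locally on $X$, because the sum of arbitrary lifts $\xi_j\in\Nfrak_{F_j}$ of the $v_j$ lies in $\End_0(E)=\sum_j\nfrak_{F_j}$. So they form a torsor under $K(Z)$. Since $H^1(X,K(Z))=0$, there is a global such tuple. Write $\xi_j=\eta_j+a_j$ as in \eqref{eqn:polar}, and put $\beta=\sum_j\tilde a_j$, where $a_j$ is lifted using $F_j$. Then $\bar\beta=-\sum_j\eta_j$ is regular on $U_1$.

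Add the formulas \eqref{eqn:tau} for the $F_j$, using the same $h$ for all $j$. The trace terms sum to zero, so
$$\sum_j\tau_{F_j}(v_j)=-\sum_j\tau^\vee_{F_j}(v_j)=\Res_Z\beta(\nabla^h).$$
Now choose a relative connection $\nabla$ on $E$ over the affine set $U_1$. The section $\gamma=\beta-\beta(\nabla)$ is the lift of $\bar\beta$ with $\gamma(\nabla)=0$, so it is regular on $U_1$. Adding the formulas \eqref{eqn:sigma}, and then the coboundary $(0,\bar\gamma,-\gamma)$, we get
$$\sum_j\sigma_{F_j}(v_j)=[0,-\bar\beta,\beta]=[0,0,\beta(\nabla)]=\Res_Z\beta(\nabla).$$
The two residues agree by \eqref{eqn:affine}, since $\bar\beta$ has no pole along $Z$.
\end{proof}

\begin{theorem}\label{thm:SL}
There is a unique isomorphism of Atiyah algebras $\Acal(E)\simeq\At_{T/S}(\Lcal)$ that carries $\sigma_F$ to $\tau_F$ for every constant hyperplane $F$ defined over an open subset of $T$.
\end{theorem}

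\begin{proof}
Constant hyperplanes exist locally by Lemma \ref{lem:enough}, and each of them gives a local isomorphism by \eqref{eqn:match}. Given two, $F_1$ and $F_2$, the same lemma locally extends them to a list $F_1,\dots,F_k$ with $\sum_j\nfrak_{F_j}=\End_0(E)$. Proposition \ref{prop:glue}, applied to $(v,-v,0,\dots,0)$, gives
$$\sigma_{F_1}(v)-\sigma_{F_2}(v)=\tau_{F_1}(v)-\tau_{F_2}(v).$$
So the local isomorphisms agree.
\end{proof}

By uniqueness, this isomorphism commutes with isomorphisms of bundles and with \'etale maps $T'\to T$. Lemma \ref{lem:dynkin} now gives the following, with no stability assumption on $P$.

\begin{corollary}\label{cor:G}
Let $P$ be any $G$-bundle on $X$, and put $\Lcal_\phi=(\det R\pi_*(P\times_\phi\mathbb C^r))^{-1}$. There is a natural isomorphism of Atiyah algebras $\Acal(P)\simeq\frac1{m_\phi}\At_{T/S}(\Lcal_\phi)$.
\end{corollary}

\section{Parabolic $G$-bundles}

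\subsection{Definitions}\label{sec:par-def}

We return to the notation of the Introduction and recall the setting of \cite[\S 4]{BMW}. There, parabolic $G$-bundles with weights $\bm\alpha$ are regarded as $\Gamma$-equivariant $G$-bundles of a fixed local type on a family of connected ramified Galois covers $p:\widehat\Ccal\to\Ccal$ with group $\Gamma$ (see also \cite{BaS}). Put $\widehat X=\widehat\Ccal\times_SM$ and $\widehat\pi=\pi\circ p:\widehat X\to M$. Let $D\subset X$ be the divisor of marked points, which contains the branch locus, and let $\widehat D$ be its reduced preimage.

The morphism $M\to S$ is smooth. \'Etale locally on $M$ there is a universal equivariant bundle $\widehat\Pcal$ on $\widehat X$, whose automorphism group is the finite center of $G$. The center acts trivially on all the Atiyah algebras below, so natural isomorphisms between them glue, and we may argue as if $\widehat\Pcal$ were global. With $p_*^\Gamma$ denoting the invariant direct image, the objects in Theorem \ref{thm:main} are defined by
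\begin{align*}
\Lcal_\phi&=\bigl(\det R\widehat\pi_*(\widehat\Pcal\times_\phi\mathbb C^r)\bigr)^{-1},&
{}^{par}\Sfrak^\bullet(\Pcal)&=p_*^\Gamma\Sfrak^\bullet(\widehat\Pcal),\\
\Par(\Pcal)&=p_*^\Gamma\ad(\widehat\Pcal),&
{}^{spar}\At_{X/M}(\Pcal)&=p_*^\Gamma\bigl(\At_{\widehat X/M}(\widehat\Pcal)(-\widehat D)\bigr),\\
\SPar(\Pcal)&=p_*^\Gamma\bigl(\ad(\widehat\Pcal)(-\widehat D)\bigr),&
{}^{spar}\widetilde\At_{X/M}(\Pcal)&=\bigl({}^{spar}\At_{X/M}(\Pcal)(D)\bigr)^\vee.
\end{align*}
Both ${}^{par}\Sfrak^{-1}(\Pcal)$ and ${}^{spar}\widetilde\At_{X/M}(\Pcal)$ are extensions of $\Par(\Pcal)$ by $\Omega_{X/M}=p_*^\Gamma\Omega_{\widehat X/M}$. For the second, one identifies $(\SPar(\Pcal)(D))^\vee$ with $\Par(\Pcal)$ using $\kappa$.

The deformation theory of regularly stable bundles says that $\pi_*\Par(\Pcal)=0$ and that the Kodaira-Spencer map
$$KS:\Tcal_{M/S}\lra R^1\pi_*\Par(\Pcal)$$
is an isomorphism. Here $KS(v)$ is the derivative of the transition function along $v$, that is, the class of $\xi_0-\xi_1$ for lifts $\xi_i$ of $v$ over $U_i$. As in \cite[Proposition 4.4]{BMW}, we identify
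\begin{equation}\label{eqn:normalization}
R^1\pi_*\Omega_{X/M}=R^1\widehat\pi_*\Omega_{\widehat X/M}\simeq\Ocal_M
\end{equation}
by the trace on the cover. In this way the two sheaves $R^1\pi_*$ in Theorem \ref{thm:main} become extensions of $\Tcal_{M/S}$ by $\Ocal_M$. Their brackets are those induced from the Ginzburg complex (cf.\ \cite[Proposition 3.5]{BMW}), through the map \eqref{eqn:edge} below.

\subsection{Duality}

\begin{lemma}\label{lem:duality}
There is a natural isomorphism ${}^{par}\Sfrak^{-1}(\Pcal)\simeq{}^{spar}\widetilde\At_{X/M}(\Pcal)$ of extensions of $\Par(\Pcal)$ by $\Omega_{X/M}$.
\end{lemma}

\begin{proof}
We claim that for every equivariant vector bundle $B$ on $\widehat X$, the pairing
$$p_*^\Gamma(B^\vee)\otimes p_*^\Gamma\bigl(B(-\widehat D)\bigr)\lra p_*^\Gamma\Ocal_{\widehat X}(-\widehat D)=\Ocal_X(-D)$$
is perfect. This is clear away from $D$. \'Etale locally near $D$, we may assume that $p$ is $w\mapsto w^d$, that $\Gamma$ is cyclic of order $d$, and that $B$ has a frame of eigenvectors. So let $B$ be a line bundle generated by an eigenvector $b$. There is a unique $i$ with $1\leq i\leq d$ such that $w^ib$ is invariant. The two factors are generated by $w^{d-i}b^\vee$ and $w^ib$, and these pair to the generator $w^d$ of $\Ocal_X(-D)$. This proves the claim.

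The resulting isomorphism $p_*^\Gamma(B^\vee)\simeq\bigl(p_*^\Gamma(B(-\widehat D))(D)\bigr)^\vee$ is functorial in $B$. Apply it to the three terms of the relative Atiyah sequence of $\widehat\Pcal$.
\end{proof}

\subsection{The Atiyah algebra of the parabolic determinant}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $\Gamma$-invariants is exact. The group $\Gamma$ acts on $\Acal(\widehat\Pcal)$, and it acts trivially on the subsheaf $\Ocal_M$ and on the quotient $\Tcal_{M/S}$. Hence $\Acal(\widehat\Pcal)^\Gamma=\Acal(\widehat\Pcal)$. Computing with a cover $U_0,U_1$ pulled back from $X$, and applying Corollary \ref{cor:G} to $\widehat\Pcal$, we get
$$
R^0\pi_*\bigl({}^{par}\Sfrak^\bullet(\Pcal)\bigr)=\Acal(\widehat\Pcal)^\Gamma=\Acal(\widehat\Pcal)\simeq\frac1{m_\phi}\At_{M/S}(\Lcal_\phi).
$$

Next consider the map
\begin{equation}\label{eqn:edge}
R^0\pi_*\bigl({}^{par}\Sfrak^\bullet(\Pcal)\bigr)\lra R^1\pi_*\bigl({}^{par}\Sfrak^{-1}(\Pcal)\bigr),\qquad[\xi_0,\xi_1,\beta]\longmapsto[\beta].
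\end{equation}
It kills the coboundaries \eqref{eqn:coboundary}, because exact forms have no residues. It is independent of the cover, being induced by the quotient of the complex by its term of degree zero. By the definition of $KS$, it fits in a commutative diagram with exact rows
$$
\begin{tikzcd}[column sep=small]
0\arrow[r]&\Ocal_M\arrow[r]\arrow[d,equal]&R^0\pi_*({}^{par}\Sfrak^\bullet(\Pcal))\arrow[r]\arrow[d]&\Tcal_{M/S}\arrow[r]\arrow[d,"KS"]&0\\
0\arrow[r]&\Ocal_M\arrow[r]&R^1\pi_*({}^{par}\Sfrak^{-1}(\Pcal))\arrow[r]&R^1\pi_*\Par(\Pcal)\arrow[r]&0.
\end{tikzcd}
$$
Since $KS$ is an isomorphism, so is \eqref{eqn:edge}. The remaining isomorphism is obtained by applying $R^1\pi_*$ to Lemma \ref{lem:duality}.
\end{proof}

\begin{remark}
The constant in Theorem \ref{thm:main} reflects the normalizations of Section \ref{sec:par-def}. If the trace on $\Ccal$ is used in \eqref{eqn:normalization} instead of the trace on $\widehat\Ccal$, then $m_\phi$ is replaced by $|\Gamma|\,m_\phi$. The opposite sign convention for $KS$ replaces $\Lcal_\phi$ by its dual.
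\end{remark}

\end{document}
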